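\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Fact}{Fact}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\aHP}{aHP}
\DeclareMathOperator{\aHF}{aHF}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Asymptotic Hilbert polynomials of symbolic powers
\thanks{{\it Mathematics Subject Classification}. Primary 13D40; Secondary 13A30, 14C20, 14H40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
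\maketitle

\begin{abstract}
We decide whether the symbolic powers of a radical ideal always have an
asymptotic Hilbert polynomial. They do when the ideal defines a projective
scheme of dimension at most two, with no assumption on regularity. In every
dimension at least four, there is a prime ideal for which they do not.
Moreover, the normalized Hilbert polynomials can diverge like an arbitrarily
large power of the symbolic exponent.
\end{abstract}

\section*{Introduction}
Let $I\subset S=\mathbb{C}[x_0,\dots,x_n]$ be the ideal of a reduced subscheme
$Z\subset\PP^n$. The symbolic power $I^{(m)}$ consists of the polynomials that
vanish to order at least $m$ along $Z$. Its Hilbert function is seldom
computable, but it has a limit as $m$ grows. For finite sets $Z$, Mayes
\cite{Mayes} encoded that limit in a convex region, the {\it limiting shape}
of the generic initial ideals $\gin I^{(m)}$.

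Dumnicki, Szpond, and Tutaj-Gasi\'nska \cite{DST} then carried the theory over
to schemes of positive dimension. Let $P_m$ denote the Hilbert polynomial of
$S/I^{(m)}$. They introduced the {\it asymptotic Hilbert function} and the
{\it asymptotic Hilbert polynomial},
\begin{equation*}
\aHF(t):=\lim_{m\to\infty}\frac{\dim (S/I^{(m)})_{mt}}{m^n}
\qquad\text{and}\qquad
\aHP(t):=\lim_{m\to\infty}\frac{P_m(mt)}{m^n}.
\end{equation*}
The first limit is a volume attached to the limiting shape. The second was used
in \cite{DFT} to bound Waldschmidt constants. Its existence is proved in
\cite{DST} under a hypothesis:

{\it If the Castelnuovo--Mumford regularity of $I^{(m)}$ is bounded by a linear
function of $m$, then $\aHP$ exists, and it agrees with $\aHF$ for large $t$.}

By a result of Herzog, Hoa, and Trung \cite{HHT}, the hypothesis is satisfied
when $\dim Z\le 1$. For ordinary powers its analogue always holds
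\cite{CHT,Ko}, and the Hilbert coefficients are eventually polynomial in $m$
\cite{HPV}. Recently, however, symbolic powers of superlinear regularity have
been found \cite{R1,R2}. In \cite{R1} they occur already when $\dim S/I=3$. So
the argument of \cite{DST} does not extend to all surfaces, and the question
remains whether the asymptotic Hilbert polynomial always exists.

In this paper we answer that question. First, {\it the asymptotic Hilbert
polynomial exists whenever $\dim Z\le 2$}, and it is the unique polynomial whose
difference from $\aHF$ tends to zero (Theorem~\ref{A}). As a consequence, the
three leading coefficients of $P_m(mt)/m^n$ converge in every dimension. Second,
{\it there is an irreducible fourfold for which $P_m(mt)/m^n$ tends to $-\infty$
for every $t$} (Theorem~\ref{B}). There are counterexamples in all higher
dimensions too. We do not decide the case $\dim Z=3$.

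For a surface, a general hyperplane section has linearly bounded regularity.
What has to be controlled is the number of equations of the section that fail
to lift, in degrees that are superlinear in $m$. We show that this number is
negligible. To do so, we insert an ordinary power between two nearby symbolic
powers, by the containment theorem of Ein--Lazarsfeld--Smith and
Hochster--Huneke, and we compare the two counts.

The counterexamples are families of cones over points on a plane curve $C$ of
genus $g\geq3$, parametrized by the Jacobian of $C$. The use of nontorsion
divisors on a plane curve to produce badly behaved symbolic powers goes back to
Rees \cite{Rees}; see also Cutkosky and Srinivas \cite{CS}. In our families, the
$m$th symbolic power is built from pullbacks of one fixed sheaf under
multiplication by $1,\dots,m$ on the Jacobian. These maps have degrees up to
$m^{2g}$. The special line bundles on $C$ contribute a term to the Euler
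characteristic that is multiplied by the full degree.

We work over $\mathbb{C}$, and assume $n\ge 2$ and $\emptyset\ne Z\ne\PP^n$. We
do not assume that $Z$ is equidimensional. We write $\cI_m$ for the ideal sheaf
associated to $I^{(m)}$, and $Z_m$ for the scheme it defines. The polynomials
$P_m(mt)/m^n$ have bounded degree, so they converge for every real $t$ exactly
when their coefficients converge. In that case we say that {\it $\aHP$ exists}.
We evaluate $\aHF$ only at large integers. Projectivizations of sheaves
parametrize quotients.

There are three sections. Section~\ref{one} collects the results we quote and
proves some estimates on symbolic powers and their hyperplane sections.
Section~\ref{two} proves the existence theorem. Section~\ref{three} constructs
the counterexamples.

\section{Symbolic powers and hyperplane sections}\label{one}
We use the Zariski--Nagata description of symbolic powers by orders of vanishing
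\cite[Section 3.9]{Ei}, together with three other known results. The first is
the linear bound on the regularity of ordinary powers \cite{CHT,Ko}.

\begin{Fact}\label{reg}
For every ideal sheaf $\cJ$ on a projective space, there is an integer $a$ such
that $H^i(\cJ^q(k))=0$ whenever $i\ge1$, $q\ge1$, and $k\ge aq$.
\end{Fact}

The second is a weak form of the containment theorem; see \cite{ELS} and
\cite[Thm.~1.1]{HH}.

\begin{Fact}\label{els}
For all $p,q\ge1$, we have $\cI_{q(p+n)}\subset(\cI_p)^q$.
\end{Fact}

The third is the existence of volumes \cite[Thm.~2.13]{LM}.

\begin{Fact}\label{vol}
Let $\{W_m\}$ be a graded linear series on a projective variety $X$. Assume
that $W_m$ defines a birational map onto its image for all large $m$. Then
$\dim W_m/m^{\dim X}$ converges.
\end{Fact}

\subsection{Successive quotients}
We need a bound on the sections of a thin layer of the symbolic filtration. It
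is valid in every dimension.

\begin{Lemma}\label{layer}
For every integer $a\ge1$, there is a constant $c$ such that
\begin{equation*}
h^0\bigl((\cI_{m'}/\cI_m)(am)\bigr)\le c\,(m-m')\,m^{n-1}
\quad\text{whenever }0\le m'<m.
\end{equation*}
In particular, $h^1(\cI_m(am))\le c\,m^n$.
\end{Lemma}

\begin{proof}
Let $Y$ be a component of $Z$, with prime ideal $\mathfrak p$ and codimension
$e$. Choose constant vector fields $\partial_1,\dots,\partial_e$ on
$\mathbb{C}^{n+1}$ that span the normal space to the cone over $Y$ at a general
point. If $f\in\mathfrak p^{(i)}$, then the derivatives of $f$ of order less than
$i$ lie in $\mathfrak p$. Hence the map
\begin{equation*}
f\longmapsto(\partial^\alpha f\bmod\mathfrak p)_{|\alpha|=i}
\end{equation*}
is $S$-linear on $\mathfrak p^{(i)}$. Its kernel is $\mathfrak p^{(i+1)}$, as one
sees at a general point of $Y$.

Taking all components together, we embed $\cI_i/\cI_{i+1}$ in a direct sum with
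at most $(i+1)^{e-1}$ copies of $\cO_Y(-i)$ for each $Y$. For $0\le i<m$, we have
$h^0(\cO_Y(am-i))=O(m^{n-e})$. So $h^0((\cI_i/\cI_{i+1})(am))=O(m^{n-1})$,
uniformly in $i$. Summing over $m'\le i<m$ gives the first assertion. The second
is the case $m'=0$, because $H^1(\cI_m(am))$ is a quotient of
$H^0(\cO_{Z_m}(am))$.
\end{proof}

\subsection{Differences of polynomials}
Passing to a hyperplane section replaces a Hilbert polynomial by its first
difference. The effect on convergence is the following.

\begin{Lemma}\label{diff}
Let $R_m$ be real polynomials of bounded degree, and set
\begin{equation*}
Q_m(t):=m\bigl(R_m(t)-R_m(t-1/m)\bigr).
\end{equation*}
Let $j\ge0$. The coefficients of $Q_m$ in degrees at least $j$ converge if and
only if the coefficients of $R_m$ in degrees at least $j+1$ converge.
\end{Lemma}

\begin{proof}
By Taylor's formula, $Q_m=R_m'-R_m''/2m+\cdots$. So the first set of coefficients
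is obtained from the second by a triangular matrix. This matrix converges to the
invertible diagonal matrix given by differentiation.
\end{proof}

\subsection{Equations that do not lift}\label{lift}
In this subsection, assume $\dim Z\le2$. Fix a hyperplane $H$ that is not
contained in $Z$, and that contains no component of $Z$ or of its singular
locus. The equation of $H$ is a nonzerodivisor on every $\cO_{Z_m}$. Hence
$\cI_{m,H}:=\cI_m\otimes\cO_H$ is an ideal sheaf on $H$, and we have exact
sequences
\begin{equation}\label{res}
0\to\cI_m(k-1)\to\cI_m(k)\to\cI_{m,H}(k)\to0.
\end{equation}
Set
\begin{equation*}
\delta_m(k):=\dim\operatorname{coker}\bigl(H^0(\cI_m(k))\to H^0(\cI_{m,H}(k))\bigr).
\end{equation*}

The next lemma rests on Mumford's hyperplane argument \cite[Lecture 14]{Mu}. Its
formula for $h^1$ is the cohomological form of a count of monomials in the
generic initial ideal; see \cite{Green}, and \cite[Section 1]{Co} for the case
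of curves.

\begin{Lemma}\label{hyp}
There is an integer $a\ge1$ with the following properties.
\begin{enumerate}
\item For $m\ge1$ and $k\ge am$, we have $H^i(\cI_{m,H}(k))=0$ for $i\ge1$, and
$H^i(\cI_m(k))=0$ for $i\ge2$. Moreover,
\begin{equation}\label{tail}
h^1(\cI_m(k))=\sum_{l>k}\delta_m(l).
\end{equation}
\item For every integer $t\ge a$, both $h^0(\cI_m(mt))/m^n$ and
$h^0(\cI_{m,H}(mt))/m^{n-1}$ converge.
\end{enumerate}
\end{Lemma}

\begin{proof}
Ordinary and symbolic powers agree away from the singular locus of $Z$, and that
locus meets $H$ in a finite set. So $\cI_{m,H}/(\cI_{1,H})^m$ has finite length.
Fact~\ref{reg}, applied to $\cI_{1,H}$, now gives the first vanishing.

Let $l>k\geq am$. By \eqref{res}, the map $H^i(\cI_m(l-1))\to H^i(\cI_m(l))$ is
injective for $i\ge2$. For $i=1$ it is surjective, with kernel of dimension
$\delta_m(l)$. The rest of the first assertion follows from Serre vanishing.

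Enlarge $a$ so that $I$ contains a form $f$ of degree $a-1$ that does not vanish
on $H$. For $t\ge a$, the spaces $H^0(\cI_m(mt))$ and $H^0(\cI_{m,H}(mt))$ form
graded linear series. They contain $f^m$ times all forms of the positive degree
$m(t-a+1)$, so Fact~\ref{vol} applies to both.
\end{proof}

\section{Schemes of dimension at most two}\label{two}
This section is devoted to the following theorem.

\begin{thm}\label{A}
Let $Z\subset\PP^n$ be reduced, of dimension at most two. Then $\aHP$ exists.
Moreover, $\aHP(t)-\aHF(t)$ is nonnegative for all large integers $t$, and it
tends to zero as $t\to\infty$.
\end{thm}

In higher dimensions, the theorem controls the leading coefficients.

\begin{cor}\label{Acor}
For every reduced $Z\subset\PP^n$, the coefficient of $t^j$ in $P_m(mt)/m^n$
converges whenever $j\ge\dim Z-2$.
\end{cor}

\subsection{Reduction to an estimate on $h^1$}
Assume $\dim Z\le 2$, and keep $H$ and $a$ as in Subsection~\ref{lift}. Consider
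the polynomials
\begin{equation*}
R_m(t):=\frac{\chi(\cI_m(mt))}{m^n}
=\frac{1}{m^n}\binom{mt+n}{n}-\frac{P_m(mt)}{m^n}.
\end{equation*}
By \eqref{res}, the corresponding polynomial $Q_m$ of Lemma~\ref{diff} is
$\chi(\cI_{m,H}(mt))/m^{n-1}$. By Lemma~\ref{hyp}, it converges at every integer
$t\ge a$, so its coefficients converge. Hence {\it every coefficient of $R_m$
converges, except possibly the constant term}.

For an integer $t\ge a$, Lemma~\ref{hyp} also gives
\begin{equation}\label{chi}
R_m(t)=\frac{h^0(\cI_m(mt))}{m^n}-\frac{h^1(\cI_m(mt))}{m^n},
\end{equation}
and the first term on the right converges. Set
\begin{equation*}
\epsilon(t):=\limsup_{m\to\infty}\frac{h^1(\cI_m(mt))}{m^n}.
\end{equation*}
This number is finite, by Lemma~\ref{layer} and \eqref{tail}. Since
$R_m(t)-R_m(0)$ converges, the sequence $R_m(0)$ is bounded, and
\begin{equation*}
\limsup_m R_m(0)-\liminf_m R_m(0)\le\epsilon(t)
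\quad\text{for every integer }t\ge a.
\end{equation*}
So $\aHP$ exists provided that
\begin{equation}\label{goal}
\lim_{t\to\infty}\epsilon(t)=0.
\end{equation}
In that case, \eqref{chi} shows that $\aHP(t)-\aHF(t)=\epsilon(t)$, because
$I^{(m)}$ is saturated. Thus all of Theorem~\ref{A} follows from \eqref{goal}.

\subsection{Comparing two symbolic powers}
We first count the equations that fail to lift in a linear range of degrees.

\begin{Lemma}\label{D}
For every integer $t\ge a$, the limit
\begin{equation*}
D(t):=\lim_{m\to\infty}\frac1{m^n}\sum_{am<l\le tm}\delta_m(l)
\end{equation*}
exists. The function $D$ is nondecreasing and bounded.
\end{Lemma}

\begin{proof}
By \eqref{tail}, the sum equals $h^1(\cI_m(am))-h^1(\cI_m(tm))$. After division
by $m^n$ it converges, by \eqref{chi} and the convergence of $R_m(t)-R_m(a)$. Its
terms are nonnegative, and it is at most $c\,m^n$ by Lemma~\ref{layer}.
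\end{proof}

Next, fix $1\le m'<m$, and let
\begin{equation*}
K(k):=\dim\ker\bigl(H^1(\cI_m(k))\to H^1(\cI_{m'}(k))\bigr).
\end{equation*}

\begin{Lemma}\label{K}
For every $k\ge am$, we have
\begin{equation*}
K(k)\le c\,(m-m')\,m^{n-1}+\sum_{am<l\le k}\bigl(\delta_{m'}(l)-\delta_m(l)\bigr),
\end{equation*}
where $c$ is the constant of Lemma~\ref{layer}.
\end{Lemma}

\begin{proof}
Set $\cQ:=\cI_{m'}/\cI_m$. The long exact cohomology sequence gives
\begin{equation}\label{Kformula}
K(l)=h^0(\cQ(l))-h^0(\cI_{m'}(l))+h^0(\cI_m(l)).
\end{equation}
In particular, $K(am)\le h^0(\cQ(am))\le c\,(m-m')\,m^{n-1}$.

Now let $l>am$. Since $\cQ\subset\cO_{Z_m}$, the equation of $H$ is a
nonzerodivisor on $\cQ$. Moreover, $\cQ\otimes\cO_H=\cI_{m',H}/\cI_{m,H}$, and
$H^1(\cI_{m,H}(l))=0$. Hence
\begin{equation*}
h^0(\cQ(l))-h^0(\cQ(l-1))\le h^0(\cI_{m',H}(l))-h^0(\cI_{m,H}(l)).
\end{equation*}
By the definition of $\delta_m$, we also have
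\begin{equation*}
h^0(\cI_m(l))-h^0(\cI_m(l-1))=h^0(\cI_{m,H}(l))-\delta_m(l),
\end{equation*}
and likewise for $m'$. Substituting in \eqref{Kformula}, we find that
\begin{equation*}
K(l)-K(l-1)\le\delta_{m'}(l)-\delta_m(l).
\end{equation*}
Summing over $l$ proves the lemma.
\end{proof}

The first term in this bound does not depend on $k$. We will take $k/m$ large,
in a way that depends on the ratio $m'/m$, and this independence is what allows
us to do so.

\subsection{Proof of Theorem~\ref{A}}
Fix an integer $p>n$. For large $m$, set
\begin{equation*}
q:=\lfloor m/(p+n)\rfloor\quad\text{and}\quad m':=qp.
\end{equation*}
Then $m'/m$ tends to $p/(p+n)$, so $m'<m\le2m'$ for large $m$. By
Fact~\ref{els},
\begin{equation*}
\cI_m\subset(\cI_p)^q\subset\cI_{m'}.
\end{equation*}
Apply Fact~\ref{reg} to the fixed ideal $\cI_p$. It provides an integer
$a_p\ge a$, independent of $m$, such that $H^1((\cI_p)^q(mt))=0$ for all integers
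$t\ge a_p$. For these $t$, the map $H^1(\cI_m(mt))\to H^1(\cI_{m'}(mt))$ is zero.
In other words, $K(mt)=h^1(\cI_m(mt))$.

The interval $(am,tm]$ is contained in $(am',2tm']$. So Lemma~\ref{K} yields
\begin{equation*}
h^1(\cI_m(mt))\le c\,(m-m')\,m^{n-1}
+\sum_{am'<l\le2tm'}\delta_{m'}(l)-\sum_{am<l\le tm}\delta_m(l).
\end{equation*}
Divide by $m^n$, and let $m\to\infty$. Since $m'\le m$, Lemma~\ref{D} gives
\begin{equation*}
\epsilon(t)\le\frac{cn}{p+n}+D(2t)-D(t)\quad\text{for }t\ge a_p.
\end{equation*}
As $D$ is nondecreasing and bounded, $D(2t)-D(t)$ tends to zero. Therefore
\begin{equation*}
\limsup_{t\to\infty}\epsilon(t)\le\frac{cn}{p+n}.
\end{equation*}
The constant $c$ does not depend on $p$. Letting $p\to\infty$ proves
\eqref{goal}, and with it the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{Acor}]
We use induction on $\dim Z$. By the theorem, we may assume $\dim Z\geq3$. The
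sheaf $\cO_{Z_m}$ embeds in the direct sum of the pure sheaves
$\cO_{\PP^n}/\cI_Y^{(m)}$, where $Y$ runs over the components of $Z$. Restriction
to a general hyperplane preserves this injection, and it preserves purity
\cite[Cor.~1.1.14]{HL}. A general hyperplane is also transverse to the smooth
locus of $Z$. Hence, for a very general hyperplane $H$ and for all $m$, the
scheme $Z_m\cap H$ is defined by the $m$th symbolic power of the ideal of
$Z\cap H$ in $H$. Its Hilbert polynomial is $P_m(k)-P_m(k-1)$, so
Lemma~\ref{diff} completes the induction.
\end{proof}

\section{Varieties without an asymptotic Hilbert polynomial}\label{three}
We now show that Theorem~\ref{A} does not extend to all dimensions.

\begin{thm}\label{B}
Let $d\ge4$ be even, and set
\begin{equation*}
g:=\binom{d-1}{2}\quad\text{and}\quad\gamma:=\sum_{j\ge0}\binom{g-2}{jd}.
\end{equation*}
Then, for some $n$, there is an irreducible variety $Z\subset\PP^n$ of dimension
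$g+1$ such that, for every real $t$,
\begin{equation*}
P_m(mt)=-\frac{\gamma\,(2g)!}{(n+g-2)!}\,m^{n+g-2}+O(m^{n+g-3}).
\end{equation*}
\end{thm}

Note that $\gamma\ge1$ and $g\geq 3$. For $d=4$, the variety $Z$ is a fourfold,
and $P_m(mt)/m^n$ tends to $-\infty$ linearly in $m$.

\begin{cor}\label{Bcor}
In every dimension at least four, there is an irreducible projective variety
whose ideal has no asymptotic Hilbert polynomial.
\end{cor}

Indeed, the symbolic powers of a cone over $Z$ are extended from those of $Z$. By
Lemma~\ref{diff}, if the cone has an asymptotic Hilbert polynomial, then so does
$Z$. So it suffices to take iterated cones over the fourfold.

\subsection{Picard sheaves of a plane curve}
Let $C\subset\PP^2$ be a smooth curve of degree $d$. It has genus $g$, and
$2g-2=d(d-3)$. Fix a point $o\in C$. Let $J:=\operatorname{Pic}^0C$, with theta
class $\theta$, and let $\cL$ be the Poincar\'e bundle on $C\times J$ that is
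trivial on $\{o\}\times J$. We write $\pi$ for every projection to $J$. For
$l\in\mathbb{Z}$, set
\begin{equation*}
\cP_l:=\pi_*(\cO_C(l)\otimes\cL)\quad\text{and}\quad
\cR_l:=R^1\pi_*(\cO_C(l)\otimes\cL).
\end{equation*}
The sheaf $\cP_l$ is torsion-free, so it vanishes if $ld\le g-1$. The sheaf
$\cR_l$ vanishes if $ld>2g-2$. By Grothendieck--Riemann--Roch
\cite[Ch.~VIII, \S2]{ACGH},
\begin{equation}\label{grr}
\ch(\cP_l)-\ch(\cR_l)=(ld+1-g)-\theta.
\end{equation}

\begin{Lemma}\label{gamma}
Only finitely many of the numbers $\chi(J,\cP_l)$ are nonzero, and their sum is
$\gamma$.
\end{Lemma}

\begin{proof}
Since $g\ge2$, equation \eqref{grr} gives $\chi(\cP_l)=\chi(\cR_l)$. So we need
only consider $g\le ld\le2g-2$. Set $s:=2g-2-ld$. Then $s$ runs over the
multiples of $d$ between $0$ and $g-2$, all of which are even. It suffices to
show that
\begin{equation}\label{binom}
\chi(\cR_l)=(-1)^s\binom{g-2}{s}.
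\end{equation}

By Serre duality, $\PP(\cR_l)$ parametrizes the effective divisors in the classes
$\omega_C(-l)\otimes\cL_b^{-1}$, for $b\in J$. So it is the symmetric product
$C^{(s)}$; see \cite{Sch}. The universal divisor has class
$\omega_C(-l)\otimes\cL^{-1}\otimes\cO(1)$. Restricting it to
$\{o\}\times C^{(s)}$ identifies $\cO(1)$ with the line bundle of the divisor
$o+C^{(s-1)}$. This bundle descends from $\cO_C(o)^{\boxtimes s}$, so its
cohomology is the $s$th graded-symmetric power of $H^*(C,\cO_C(o))$. As
$\chi(\cO_C(o))=2-g$, the number $\chi(C^{(s)},\cO(1))$ is the coefficient of
$z^s$ in $(1-z)^{g-2}$. That coefficient is the right side of \eqref{binom}.

It remains to see that $\chi(\cR_l)=\chi(C^{(s)},\cO(1))$. Represent
$R\pi_*(\cO_C(l)\otimes\cL)$ by a map of vector bundles $V_0\to V_1$, of ranks
$v_0$ and $v_1$. Its cokernel is $\cR_l$, and $v_0-v_1=g-1-s$. Inside $\PP(V_1)$,
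the subscheme $C^{(s)}$ is the zero locus of $V_0\to\cO(1)$, and it has
codimension $v_0$. So its structure sheaf is resolved by the Koszul complex.

Twist that complex by $\cO(1)$, and push it forward to $J$. In the Grothendieck
group, we obtain the alternating sum of the terms of the Buchsbaum--Rim complex
of $V_0\to V_1$. The support of $\cR_l$ has codimension $g-s=v_0-v_1+1$. Hence the
Buchsbaum--Rim complex resolves $\cR_l$, by \cite[Thm.~A2.10]{Ei}, and the two
Euler characteristics agree.
\end{proof}

When $d=4$, the only contribution comes from $l=1$. There $\cR_1$ is a skyscraper
sheaf of length one, which records the canonical bundle of $C$.

Let $y_0,y_1,y_2$ be the coordinates on $\PP^2$, and let $w$ be a further
variable. Set
\begin{equation*}
M:=J\times\PP^3=\operatorname{Proj}\cO_J[y_0,y_1,y_2,w].
\end{equation*}
Let $\cF$ be the coherent sheaf on $M$ associated to the graded module
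$(\bigoplus_l\cP_l)[w]$. Denote the hyperplane class of $\PP^3$ by $h$, and write
\begin{equation*}
\ch(\cF)=\sum_{r=0}^{g}\sum_{b=0}^{3}f_{r,b}\,h^b
\quad\text{with }f_{r,b}\in H^{2r}(J,\mathbb{Q}).
\end{equation*}

\begin{Lemma}\label{chF}
We have $f_{r,b}=0$ unless $b\ge\min(r+1,3)$. Moreover, $\int_Jf_{g,3}=\gamma$.
\end{Lemma}

\begin{proof}
For large $k$, we have $R\pi_*\cF(k)=\bigoplus_{l\le k}\cP_l$. So
Grothendieck--Riemann--Roch gives
\begin{equation*}
\sum_{l\le k}\ch_r(\cP_l)=\sum_{b=0}^3f_{r,b}\int_{\PP^3}h^be^{kh}\td(\PP^3).
\end{equation*}
The $b$th integral is a polynomial of degree exactly $3-b$ in $k$, and it equals
$1$ for $b=3$. By \eqref{grr}, the left side has degree $2$ in $k$ for $r=0$,
degree $1$ for $r=1$, and is constant for $r\ge2$. This proves the first
assertion. For $r=g$, we obtain $\int_J f_{g,3}=\sum_l\chi(\cP_l)$, which is
$\gamma$ by Lemma~\ref{gamma}.
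\end{proof}

\subsection{A family of cones}
The line bundle $\cO_C(2d)\otimes\cL^{-1}$ is very ample on the fibres of $\pi$,
and it has no higher cohomology there. So there is a line bundle $A$ on $J$ such
that
\begin{equation*}
\cO_C(2d)\otimes\cL^{-1}\otimes\pi^*A
\end{equation*}
is very ample. Let $E\subset C\times J$ be a smooth irreducible member of its
linear system. We view $E$ as a subvariety of codimension two in $J\times\PP^2$,
with ideal sheaf $\cI_E$.

Projection from the point $(0:0:0:1)$ gives a smooth map from an open subset of
$M$ onto $J\times\PP^2$. Let $Z\subset M$ be the closure of the preimage of $E$.
Then $Z$ is irreducible, of dimension $g+1$. Let $\cJ_m\subset\cO_M$ be the $m$th
symbolic power of its ideal sheaf, and let $[m]$ denote multiplication by $m$ on
$J$.

\begin{Lemma}\label{seq}
For every $m\ge1$, there is an exact sequence on $M$:
\begin{equation*}
0\to\cJ_{m-1}\otimes\cO_{\PP^3}(-d)\to\cJ_m\to
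([m]\times1)^*\cF\otimes\bigl(A^{-m}\boxtimes\cO_{\PP^3}(-2dm)\bigr)\to0.
\end{equation*}
\end{Lemma}

\begin{proof}
Consider a form in $y_0,y_1,y_2,w$ over an open subset of $J$. It vanishes to
order $m$ along $Z$ exactly when the coefficient of each power of $w$ vanishes to
order $m$ along $E$. Since $E$ is smooth, it follows that $\cJ_m$ is associated
to the graded module
\begin{equation*}
\Bigl(\bigoplus_k\pi_*(\cI_E^m(k))\Bigr)[w].
\end{equation*}

Multiplication by the equation of $C$ gives exact sequences on $J\times\PP^2$:
\begin{equation}\label{peel}
0\to\cI_E^{m-1}(k-d)\to\cI_E^m(k)\to
\cO_C(k-2dm)\otimes\cL^m\otimes\pi^*A^{-m}\to0.
\end{equation}
We claim that they remain exact after applying $\pi_*$.

First, $R^1\pi_*(\cI_E^i(k))=0$ whenever $k\ge2di+d$. For $i=0$, this holds
because line bundles on $\PP^2$ have no $H^1$. For $i>0$, it follows by induction
from \eqref{peel} with $m=i$, since the third term has degree at least
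$d^2>2g-2$ on the fibres.

Now, if $k\ge2dm$, then $k-d\ge2d(m-1)+d$. So $R^1\pi_*$ of the first term of
\eqref{peel} vanishes. If $k<2dm$, then the third term has negative degree on the
fibres, and its direct image is zero. In both cases the claim follows.

Finally, $\cL^m\cong(1\times[m])^*\cL$, and $[m]$ is flat. So the direct image of
the third term of \eqref{peel} is $[m]^*\cP_{k-2dm}\otimes A^{-m}$, compatibly
with multiplication by the $y_i$. Summing over $k$, adjoining $w$, and passing to
sheaves gives the lemma.
\end{proof}

The map $[i]^*$ acts on $H^{2r}(J,\mathbb{Q})$ as multiplication by $i^{2r}$. Set
$\alpha:=c_1(A)$. Applying Lemma~\ref{seq} repeatedly, we obtain
\begin{equation}\label{chJ}
\ch(\cJ_u)=e^{-udh}+\sum_{i=1}^u\sum_{r,b}i^{2r}f_{r,b}\,h^b\,e^{-i\alpha-(u+i)dh}
\quad\text{for all }u\geq1.
\end{equation}

\subsection{Proof of Theorem~\ref{B}}
Choose any embedding $M\subset\PP^n$. Let $\lambda$ be its hyperplane class, $N$
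its normal bundle, and $\nu\ge1$ its codimension. Thus $n=g+3+\nu$. As before,
$\cI_m$ denotes the $m$th symbolic power of the ideal sheaf of $Z$ in $\PP^n$.

\begin{Lemma}\label{amb}
The filtration of $\cO_{\PP^n}/\cI_m$ by the powers of the ideal of $M$ has
successive quotients
\begin{equation*}
\Sym^jN^*\otimes(\cO_M/\cJ_{m-j})\quad\text{for }0\le j<m.
\end{equation*}
\end{Lemma}

\begin{proof}
We must show that the image of $\cI_m\cap\cI_M^j$ in
$\cI_M^j/\cI_M^{j+1}=\Sym^jN^*$ is $\cJ_{m-j}\cdot\Sym^jN^*$. This can be checked
in the analytic topology, where symbolic powers are again described by orders of
vanishing. Locally, write $\PP^n$ as a product of $M$ with a polydisc having
coordinates $z_1,\dots,z_\nu$, so that $M=\{z=0\}$. A function
$\sum_\beta\phi_\beta z^\beta$, with $\phi_\beta\in\cO_M$, vanishes to order $m$
at every point of $Z$ exactly when each $\phi_\beta$ vanishes there to order
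$m-|\beta|$. The assertion follows.
\end{proof}

By Lemma~\ref{amb} and Hirzebruch--Riemann--Roch,
\begin{equation}\label{hrr}
P_m(mt)=\sum_{j=0}^{m-1}\int_M\bigl(1-\ch(\cJ_{m-j})\bigr)\,
\ch(\Sym^jN^*)\,e^{mt\lambda}\td(M).
\end{equation}
Both sides are polynomials in $t$, so the formula holds for every real $t$. Fix
$t$, and substitute \eqref{chJ}.

By the splitting principle, the component of $\ch(\Sym^jN^*)$ in $H^{2s}(M)$ is
$O(m^{\nu-1+s})$, uniformly for $0\le j<m$. The same bound holds after
multiplication by $\td(M)$ and by any of the exponentials in \eqref{chJ} and
\eqref{hrr}, since their exponents are $O(m)$. The component in $H^0(M)$ is
$\binom{j+\nu-1}{\nu-1}$. We now estimate three kinds of terms.

{\it The terms coming from $1$ and from $e^{-(m-j)dh}$.} Each is
$O(m^{\nu-1+g+3})$, that is, $O(m^{n-1})$. So their sum over $j$ is $O(m^n)$.
Since $g\ge3$, this is $O(m^{n+g-3})$.

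{\it The terms coming from $f_{r,b}$ with $(r,b)\ne(g,3)$.} For given $i$ and $j$,
the integral is
\begin{equation*}
O\bigl(m^{2r}\cdot m^{\nu-1+(g+3-r-b)}\bigr)=O(m^{n-1+r-b}).
\end{equation*}
There are $O(m^2)$ pairs $(i,j)$, so these terms contribute $O(m^{n+1+r-b})$.
Suppose $f_{r,b}\ne0$. By Lemma~\ref{chF}, either $r-b\le-1$, or else $b=3$ and
$r\le g-1$. In both cases $r-b\le g-4$, so the contribution is again
$O(m^{n+g-3})$.

{\it The terms coming from $f_{g,3}$.} The class $f_{g,3}h^3$ has top degree, and
its integral is $\gamma$. So these terms contribute exactly
\begin{equation*}
-\gamma\sum_{\substack{i\ge1,\ j\ge0\\ i+j\le m}}\binom{j+\nu-1}{\nu-1}i^{2g}.
\end{equation*}
Comparing the sum with the integral of $x^{2g}y^{\nu-1}/(\nu-1)!$ over the triangle
$x,y\ge0$, $x+y\le m$, we find that the contribution equals
\begin{equation*}
-\frac{\gamma\,(2g)!}{(2g+\nu+1)!}\,m^{2g+\nu+1}+O(m^{2g+\nu}).
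\end{equation*}
Since $2g+\nu+1=n+g-2$, Theorem~\ref{B} follows. \qed

\end{document}
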